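\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Sharp Regret in Shape Constrained, Heavy-Tailed Contextual Bandits via Refinement and Coarsening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study contextual bandits with $K$ arms whose reward functions are isotonic in a $d$-dimensional context. For $d=1$ and $K=2$, Chatterjee and Sen gave a policy with regret $O(T^{2/3}\log^{3/2}T)$, which improves to $O(\sqrt{kT}\log^2T)$ when the reward functions have $k$ constant pieces. They asked about higher dimensions and about convexity. We show that if the best reward function is constant on each of $k$ rectangles, then the minimax regret is of order
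$\min\{T,\sqrt{KkT},K^{1/(d+2)}T^{(d+1)/(d+2)}\}$,
with no logarithmic factor, and that one policy attains this order for all $k\le\infty$ and all $T$. The noise law is arbitrary and unknown. In dimension one, so is the law of the contexts. For convex reward functions and $k$ affine pieces, the same method attains the minimax order $\min\{T,\sqrt{KkT},K^{2/(d+4)}T^{(d+2)/(d+4)}\}$. The policy uses no confidence bands. It alternately refines and coarsens a partition of the context space, and the shape constraint makes this iteration a contraction in $L_1$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a contextual bandit problem, a decision maker repeatedly observes a context, chooses an arm, and sees the reward of that arm only. The attainable regret depends on what is assumed about the reward as a function of the context. Most nonparametric work assumes a known degree of smoothness. Chatterjee and Sen \cite{CS} proposed to assume monotonicity instead. They found that a single policy can then be nearly optimal in the worst case and also on the much easier piecewise constant instances, even under heavy-tailed noise.

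Their result concerns two arms, a uniform scalar context, and symmetric noise obeying a growth condition with known constants. Its upper and lower bounds differ by powers of $\log T$. In this paper we close that gap and remove these restrictions. We also give adaptive policies for multivariate isotonic and for convex reward functions, which were asked for in \cite[Section 4(iii)]{CS}.

The setup is as follows. Fix $d\ge1$ and $K\ge2$. The pairs $(X_t,\varepsilon_t)$, $t\ge1$, are iid, the context $X_t$ has law $\mu$ on $[0,1]^d$, and the real variable $\varepsilon_t$ is independent of $X_t$. In round $t$ a policy $\pi$ sees $X_t$, chooses an arm $A_t\in[K]$, possibly at random, and observes
\[
Y_t=F_{A_t}(X_t)+\varepsilon_t .
\]
The reward functions $F_a:[0,1]^d\to[0,1]$ are Borel and unknown. With $F_*=\max_aF_a$, we put
\[
\Reg_T(\pi)=\sum_{t=1}^T\E\big[F_*(X_t)-F_{A_t}(X_t)\big].
\]
This is the usual regret when the noise is centered, and it makes sense for any noise. We measure the size of the noise by
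\begin{equation}\label{eq:sigma}
\sigma(\varepsilon)=\frac1{\E\,\psi'(\varepsilon)},\qquad\text{where }\psi(y)=\frac1{1+\exp(-y)} .
\end{equation}
Since $0<\psi'\le1/4$, we have $4\le\sigma(\varepsilon)<\infty$ for \emph{every} law of $\varepsilon$. No moment or symmetry is required.

We consider two models, each with a reference measure $\nu$.
\begin{itemize}
\item[(i)] \emph{Isotonic model.} Each $F_a$ is nondecreasing in every coordinate, and $\nu$ is the product of the marginals of $\mu$.
\item[(ii)] \emph{Convex model.} Each $F_a$ is convex, and $\nu$ is Lebesgue measure.
\end{itemize}
Let $\cD_\uparrow(\sigma,\rho)$ and $\cD_\cup(\sigma,\rho)$ be the instances of these models with $\sigma(\varepsilon)\le\sigma$ and $\rho^{-1}\nu\le\mu\le\rho\nu$. In the isotonic model the last condition holds with $\rho=1$ for every $\mu$ if $d=1$, and more generally whenever the coordinates are independent. In both models it holds for some $\rho$ if $\mu$ has a density bounded away from $0$ and $\infty$.

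A \emph{rectangle} is a product of intervals. Let $\cD^{(k)}_\uparrow(\sigma,\rho)$ be the subclass in which $F_*$ is constant on each piece of a partition of the cube into at most $k$ rectangles. Let $\cD^{(k)}_\cup(\sigma,\rho)$ be the subclass in which $F_*$ is affine on the interior of each piece of a partition into at most $k$ simplices or rectangles. Only $F_*$ is restricted here, and $k=\infty$ means no restriction.

Our two main results are stated informally below, with constants that depend on $d,\sigma,\rho$. Section~\ref{sec:results} gives the precise statements, including the sharp dependence on $\sigma$.

\begin{theorem}[Informal]\label{thm:inf1}
In the isotonic model there is a policy $\pi^*$, depending only on $d$ and $K$, such that for all $T\ge1$ and $1\le k\le\infty$,
\[
\sup_{\cD^{(k)}_\uparrow}\Reg_T(\pi^*)\asymp\inf_\pi\sup_{\cD^{(k)}_\uparrow}\Reg_T(\pi)\asymp\min\Big\{T,\ \sqrt{KkT},\ K^{\frac1{d+2}}T^{\frac{d+1}{d+2}}\Big\}.
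\]
\end{theorem}

\begin{theorem}[Informal]\label{thm:inf2}
In the convex model there is a policy $\pi^*$, depending only on $d$ and $K$, such that for all $T\ge1$ and $1\le k\le\infty$,
\[
\sup_{\cD^{(k)}_\cup}\Reg_T(\pi^*)\asymp\inf_\pi\sup_{\cD^{(k)}_\cup}\Reg_T(\pi)\asymp\min\Big\{T,\ \sqrt{KkT},\ K^{\frac2{d+4}}T^{\frac{d+2}{d+4}}\Big\}.
\]
\end{theorem}

\subsection{Refinement and Coarsening}

A policy that eliminates arms with simultaneous confidence bands pays for a union bound over locations and scales. We avoid union bounds by working only with expected $L_1$ errors. The policy maintains a piecewise constant approximation $g$ of $F_*$ (piecewise affine in the convex model), and each epoch has three steps.
\begin{enumerate}
\item[(i)] \emph{Refine.} Cut each piece of $g$ into cells that shrink geometrically towards the boundary of the piece.
\item[(ii)] \emph{Play.} Run an ordinary $K$-armed bandit algorithm in each cell. The rewards that it collects also estimate $F_*$ there.
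\item[(iii)] \emph{Coarsen.} Replace this estimate by a simple function close to it in $L_1$.
\end{enumerate}
The shape constraint enters through one deterministic inequality, Theorem~\ref{thm:refine}. For a refinement with mesh parameter $\eta$, the average oscillation of $F_*-g$ over the cells is $O(\eta)\|F_*-g\|_1$, \emph{whatever $g$ is}. Thus refinement reduces the current error by any chosen constant factor, and it raises the cost of learning by only a constant factor. Coarsening keeps the latter factors from accumulating.

\subsection{Background and Comparisons with Existing Literature}

\begin{itemize}
\item[(i)] Isotonic contextual bandits --- The closest work is \cite{CS}. Its Theorem 4 gives regret $O(T^{2/3}\log^{3/2}T)$, and $O(\sqrt{kT}\log^2T)$ if both reward functions have $k$ pieces. The growth condition used there, with constants $\tilde C$ and $L$, implies $\sigma(\varepsilon)\le6/(\tilde C\min\{L,1\})$. So the two classes of \cite{CS} lie in $\cD_\uparrow(\sigma,1)$ and $\cD^{(2k)}_\uparrow(\sigma,1)$ for this $\sigma$. On them we obtain $O(T^{2/3})$ and $O(\min\{\sqrt{kT},T^{2/3}\})$, without knowing $\tilde C$, $L$ or $T$.

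Recently Dey, Danait, Bhore and Ghosh \cite{DDBG} studied coordinatewise monotone rewards within a multi-index model with sub-Gaussian noise. In our notation they prove an upper bound $\tilde O((KT)^{(d+1)/(d+2)})$ and a lower bound of order $T^{(d+1)/(d+2)}$. Their policy for this class uses a fixed grid, which does not adapt to simple reward functions. The worst-case exponent in Theorem~\ref{thm:inf1} is thus known. Our contribution is adaptation in every dimension, at the exact order in $K$, $k$ and $T$. We know of no earlier adaptive bound for convex reward functions.

\item[(ii)] Other nonparametric bandits --- Running a separate bandit algorithm in each bin goes back to Rigollet and Zeevi \cite{RZ} and Perchet and Rigollet \cite{PR}. For H\"older classes, adaptation to the smoothness is impossible without further assumptions \cite{GMW}. If $k$ is known, exponential weights over piecewise constant policies \cite{ACFS} gives $\sqrt{KkT}$ up to logarithmic factors. The reductions to regression in \cite{FR,SX} are tuned with a known bound on the squared error.

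\item[(iii)] Shape constrained regression --- Adaptation to piecewise constant or affine functions is well studied offline \cite{CGS,HWCS,GS,KGGS}. In squared loss, a factor $\log\log n$ is unavoidable for isotonic sequences with two pieces \cite{GHZ}. Regret behaves like an $L_1$ loss, for which no such factor appears. Our oracle inequality has the form of Birg\'e's $L_1$ bound for the Grenander estimator \cite{B89}. Geometrically graded partitions for monotone functions also go back to Birg\'e \cite{B87}, and related decompositions are used for entropy bounds in \cite{GW,KGGS}.

\item[(iv)] Confidence bands --- D\"umbgen and L\"uthi \cite{DL} construct isotonic quantile bands that need no knowledge of the noise. Datta, Mukherjee and Sen \cite{DMS} construct adaptive bands for multivariate isotonic and convex functions. We do not need bands and do not construct any.

\item[(v)] Refinement with coarsening --- We borrow this idea from adaptive wavelet and finite element methods \cite{CDD,BDD}, where an error-reducing step is followed by a coarsening step that restores optimal complexity. There the error reduction comes from ellipticity. Here it comes from the shape constraint.

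\item[(vi)] Heavy tails --- Bandits without moment assumptions are treated in \cite{ZHYW} through medians. We use an $M$-estimator with bounded influence, in the tradition of Huber \cite{H}. We can drop symmetry because all arms share one noise law, so that $F_*$ is needed only up to an additive constant.
\end{itemize}

\noindent\textbf{Notation:} We write $|A|$ for Lebesgue measure, $\|\cdot\|_1$ for the norm of $L_1([0,1]^d,\Leb)$, and $\one=(1,\dots,1)$. The letters $C,c$ denote positive constants that depend only on $d$ and may change between occurrences.

\smallskip
\noindent\textbf{Outline:} Section~\ref{sec:results} contains the policy and the regret bounds. Section~\ref{sec:refine} defines the refinement and states its properties. Section~\ref{sec:disc} discusses what remains open. The proofs are in Section~\ref{sec:proofs}, and two auxiliary lemmas are in Section~\ref{sec:aux}.

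\section{Policy Description and Regret Bounds}
\label{sec:results}

\subsection{Policy}
\label{sec:policy}

A \emph{fit} is a function $g:[0,1]^d\to[-3,3]$ together with a finite partition $\cP$ of the cube, up to null sets, into pieces of positive volume. In the isotonic model the pieces are rectangles and $g$ is constant on the interior of each. In the convex model they are simplices and $g$ is affine on the interior of each. The \emph{complexity} of the fit is
\[
h(g)=\sum_{R\in\cP}\sqrt{|R|},\qquad\text{so that }1\le h(g)\le\sqrt{\#\cP}.
\]
Section~\ref{sec:construction} assigns to each fit a countable partition $\cQ(g)$ into \emph{cells}, which refines $\cP$ and depends on a mesh parameter $\eta$. The policy has one further parameter $\Gamma$. Both depend only on $d$ and are fixed in \eqref{eq:constants}.

Within cells we use the Tsallis-INF algorithm of Zimmert and Seldin \cite[Theorem 1]{ZS}, with importance-weighted estimators. It does not need a horizon. For every $N$ and every iid sequence of reward vectors in $[0,1]^K$, its expected total reward over $N$ rounds falls short of that of any fixed arm by at most $4\sqrt{KN}+1\le5\sqrt{KN}$.

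The policy $\pi^*$ pulls arm $1$ in round $1$. For $n=1,2,4,\dots$, \emph{stage $n$} consists of rounds $n+1,\dots,2n$ and runs as follows.

\medskip
\noindent\textbf{Calibration:} From the first $n$ rounds compute
\[
\tau=\frac1n\sum_{t\le n}\psi(Y_t),\qquad \hat\sigma=\Big(\frac1n\sum_{t\le n}\psi'(Y_t)\Big)^{-1}.
\]
Each context $X_t$ of the stage is replaced by a \emph{working context} $W_t$. In the convex model, $W_t=X_t$. In the isotonic model, attach an independent uniform variable to every coordinate of every context, and use it to break ties. Let $G=\lfloor\sqrt n\rfloor$. The \emph{cut points} of coordinate $j$ are the order statistics of $X_{1,j},\dots,X_{n,j}$ of ranks $\lceil ln/G\rceil$, $1\le l<G$. If $X_{t,j}$ exceeds exactly $l$ cut points, draw $W_{t,j}$ uniformly from $(l/G,(l+1)/G)$.

\medskip
\noindent\textbf{Epoch $i$:} The stage is divided into epochs $i=0,1,\dots,\log_2n$ of lengths $n_i=2^i$, the last one being cut off when the stage ends. Start with $\lambda_{-1}=0$ and with $g_0=0$, on the trivial partition or on a fixed partition into $d!$ simplices. Given the fit $g_i$, epoch $i$ has four steps.
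\begin{itemize}
\item In each cell $Q\in\cQ(g_i)$ run a fresh copy of Tsallis-INF on the rounds with $W_t\in Q$, feeding it the rewards $\psi(Y_t)$. Let $N_Q$ be the number of these rounds.
\item If $N_Q\ge1$, let $\hat r_Q$ minimize $|S_Q(r)-\tau|$ over $r\in[-5,5]$, where
\[
S_Q(r)=\frac1{N_Q}\sum_{t:\,W_t\in Q}\psi\big(Y_t-g_i(W_t)-r\big)
\]
and the sum is over the rounds of this epoch. If $N_Q=0$, let $\hat r_Q=0$. Define $\hat f_i=g_i+\hat r_Q$ on $Q$.
\item Update the penalty level by
\begin{equation}\label{eq:lambda}
s_i=\hat\sigma\sqrt K\sum_{Q\in\cQ(g_i)}\frac{|Q|}{\sqrt{N_Q+1}},\qquad
\lambda_i=\frac{\lambda_{i-1}}2+\frac{\Gamma s_i}{h(g_i)}+\hat\sigma\sqrt{\frac K{n_i}} .
\end{equation}
\item Let $g_{i+1}$ be a fit that minimizes $\|\hat f_i-g\|_1+\lambda_ih(g)$ over all fits $g$, to within $\lambda_i$.
\end{itemize}

\begin{remark}
The working contexts have a density, so boundaries of pieces can be ignored. At most $n_i$ cells are visited in epoch $i$. The pairs $(g,h(g))$ form a subset of the separable space $L_1\times\R$. Hence the last step can be made measurable by taking the first admissible fit in a fixed dense sequence.
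\end{remark}

\subsection{Regret Analysis}

Our main result is an oracle inequality.

\begin{theorem}\label{thm:oracle}
Consider an instance in $\cD_\uparrow(\sigma,\rho)$ or $\cD_\cup(\sigma,\rho)$. Let $g:[0,1]^d\to[-1,1]$ be constant on each piece of a finite partition $\cP$ into rectangles in the first case, and affine on the interior of each piece of a finite partition $\cP$ into simplices in the second. Then for every $T\ge1$,
\[
\Reg_T(\pi^*)\le C\rho^{3/2}\Big\{T\int|F_*-g|\,d\nu+\sigma\sqrt{KT}\sum_{R\in\cP}\sqrt{\nu(R)}\Big\}.
\]
\end{theorem}

Put $\beta=1$ in the isotonic model and $\beta=2$ in the convex model, and define
\[
\mathfrak r(T,k,\sigma)=\min\Big\{T,\ \sigma\sqrt{KkT},\ (\sigma^2K)^{\frac\beta{d+2\beta}}\,T^{\frac{d+\beta}{d+2\beta}}\Big\}.
\]
Below, $\cD^{(k)}$ stands for $\cD^{(k)}_\uparrow$ or $\cD^{(k)}_\cup$ according to the model. The next lemma shows that $\mathfrak r$ cannot be improved.

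\begin{lemma}\label{lem:lower}
Let $\gamma>0$, $T\ge1$ and $1\le k\le\infty$. In either model, every policy has $\Reg_T\ge c\,\mathfrak r(T,k,\gamma)$ on some instance with uniform contexts, $N(0,\gamma^2)$ noise, and $F_*$ constant (respectively affine) on each of at most $k$ cubes. In the isotonic model every $F_a$ can be taken constant on these cubes.
\end{lemma}

\begin{corollary}\label{cor:rates}
In either model, for all $\sigma\ge5$, $\rho\ge1$, $T\ge1$ and $1\le k\le\infty$,
\[
c\,\mathfrak r(T,k,\sigma)\le\inf_\pi\sup_{\cD^{(k)}(\sigma,\rho)}\Reg_T(\pi)\le\sup_{\cD^{(k)}(\sigma,\rho)}\Reg_T(\pi^*)\le C\rho^{3/2}\,\mathfrak r(T,k,\sigma).
\]
\end{corollary}

\begin{remark}
For $d=1$ and $K=2$, the order $\sqrt{kT}$ is therefore minimax precisely in the range $k=O(T^{1/3})$. The lower bound $c\sqrt{kT}$ of \cite[Lemma 1]{CS} should be read with this restriction.
\end{remark}

\begin{remark}
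Theorem~\ref{thm:oracle} covers other kinds of simplicity too. For example, if an isotonic $F_*$ depends on only $d'$ unknown coordinates, then a grid in those coordinates gives the bound of Corollary~\ref{cor:rates} with $d'$ in place of $d$ in the exponents.
\end{remark}

\subsubsection{Overview of the regret upper bound}

For this sketch, suppose that the contexts are uniform, and ignore $\sigma$ and the additive constant in the estimate. Write $e_i=\|F_*-g_i\|_1$, $h_i=h(g_i)$ and $\kappa_i=\sqrt{K/n_i}$.
\begin{itemize}
\item Step 1: By the results of Section~\ref{sec:refine}, the regret per round of epoch $i$ is at most $C\eta e_i+C\eta^{-d/2}\kappa_ih_i$. The expected $L_1$ error of $\hat f_i$ obeys the same bound.
\item Step 2: Choose $\eta$ small, and then the penalty $\lambda_i$ much larger than $\eta^{-d/2}\kappa_i$. The error of $\hat f_i$ is then a small fraction of $e_i+\lambda_ih_i$. By the triangle inequality, for any fit $g$ we get, in expectation,
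\[
e_{i+1}+\lambda_ih_{i+1}\le\tfrac18(e_i+\lambda_ih_i)+\|F_*-g\|_1+C\lambda_ih(g).
\]
\item Step 3: The level $\lambda_i$ falls by at most a factor $2$ per epoch, so this is a contraction. Hence $e_i+\lambda_ih_i$ stays within a constant factor of its best possible value. Summing over the epochs gives the theorem.
\end{itemize}
The rule \eqref{eq:lambda} finds a large enough penalty without knowledge of $\rho$.

\section{Refinement under Shape Constraints}
\label{sec:refine}

This section is deterministic and does not involve bandits.

\subsection{Construction of the Cells}
\label{sec:construction}

Fix $0<\eta\le1/12$. On the interior of each piece $R$ of a fit $g$ we introduce coordinates $y\in\R^d$. If $R$ is a rectangle with interior $\prod_j(l_j,r_j)$, let
\[
y_j=\log\frac{x_j-l_j}{r_j-x_j}.
\]
If $R$ is a simplex with barycentric coordinates $b_0(x),\dots,b_d(x)$, let
\[
y_j=\log\frac{b_j(x)}{b_0(x)} .
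\]
In both cases $x\mapsto y$ is a diffeomorphism onto $\R^d$. The \emph{cells} of $R$ are the preimages of the cubes $\eta(z+[0,1)^d)$, $z\in\mathbb Z^d$. The partition $\cQ(g)$ consists of the cells of all the pieces.

\subsection{Size of the Refinement and Reduction of the Error}

There are infinitely many cells, but their complexity is comparable to that of $g$. In the next two statements $C$ does not depend on $\eta$.

\begin{lemma}\label{lem:size}
For every fit $g$, we have $\sum_{Q\in\cQ(g)}\sqrt{|Q|}\le C\eta^{-d/2}h(g)$.
\end{lemma}

The following theorem is the main ingredient of the paper. The parameter $\xi$ will absorb the rounding in the working contexts, and can be taken to be $0$ on a first reading.

\begin{theorem}\label{thm:refine}
Let $f_1,\dots,f_K:[0,1]^d\to[0,1]$ be isotonic and $\xi\ge0$, or let them be convex and $\xi=0$. Put $f=\max_af_a$. For every fit $g$ of the corresponding model and every $\theta\in\R$, there are numbers $\omega_Q\ge0$ and indices $a_Q\in[K]$, for $Q\in\cQ(g)$, with
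\begin{equation}\label{eq:reduce}
\sum_{Q}|Q|\,\omega_Q\le C\big(\eta\,\|f-\theta-g\|_1+\xi\big)
\end{equation}
and the following property. Whenever $w,w'\in Q$ and $x\in[0,1]^d$ satisfies $\|x-w'\|_\infty\le\xi$,
\begin{equation}\label{eq:local}
f(x)-f_{a_Q}(x)\le\omega_Q,\qquad \big|f(x)-g(w')-f(w)+g(w)\big|\le\omega_Q .
\end{equation}
\end{theorem}

In words, on each cell one arm is nearly optimal and $f-g$ is nearly constant. The total error in these two statements is a small fraction of the error of $g$.

\begin{remark}
The grading of the cells is needed. Let $d=1$ and $g=0$, and let $f$ be the indicator of $[1-\epsilon,1]$. Then $\|f-g\|_1=\epsilon$, while on a uniform grid of mesh $\eta>\epsilon$ the average oscillation of $f$ is $\eta$.
\end{remark}

\section{Discussions}
\label{sec:disc}

We comment on the scope of the results and on what they leave open.
\begin{itemize}
\item[(i)] We count the pieces of $F_*$. One could instead assume that each isotonic $F_a$ is constant on its own partition into $k$ rectangles. For $d=1$, the function $F_*$ then has at most $Kk$ pieces.

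For $d=2$ it has at most $2Kk$. Indeed, $F_*$ is a maximum of at most $Kk$ multiples of indicators of upper quadrants. Insert these in decreasing order of height, keeping a list of the quadrants that are maximal under inclusion. The uncovered part of a new quadrant is empty, or it splits by vertical lines into at most $1+r$ rectangles, where $r$ is the number of listed quadrants that the new one contains. These $r$ quadrants leave the list for good, which gives the bound.

So for fixed $K$ and $d\le2$ our rates are sharp for this class as well. We do not determine its rate for growing $K$ or for $d\ge3$.

\item[(ii)] Some condition on $\mu$ is necessary when $d\ge2$. If $\mu$ is uniform on the segment $\{x_1+x_2=1\}$, every $[0,1]$-valued function on the segment extends to an isotonic function on the square, and the minimax regret is linear. We do not know whether the lower bound $\mu\ge\rho^{-1}\nu$ can be dropped, and we have not optimized the power of $\rho$.

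\item[(iii)] The coarsening step is a search over partitions. We make no claim that it can be done efficiently in general dimension. The constants in our proofs are large and grow quickly with $d$.

\item[(iv)] Chatterjee and Sen also ask about logarithmic regret when the arms are well separated. Our policy restarts its bandit algorithms in every epoch and is not designed for this. We do not know whether such bounds can be combined with Corollary~\ref{cor:rates}.
\end{itemize}

\section{Proofs}
\label{sec:proofs}

\subsection{Regret bounds}

\subsubsection{Proof of Theorem~\ref{thm:oracle}}

The bound increases with $\sigma$, so we take $\sigma=\sigma(\varepsilon)$. Define $\phi(u)=\E\,\psi(u+\varepsilon)$. Since $|(\log\psi')'|\le1$,
\begin{equation}\label{eq:phi}
\exp(-|u|)\le\sigma\phi'(u)\le\exp(|u|)\qquad(u\in\R).
\end{equation}

\paragraph{Reduction to $\nu=\Leb$.} Only the isotonic model needs an argument. Let $\mu_j$ be the $j$th marginal of $\mu$, let $q_j$ be its quantile function, and write $q(u)=(q_j(u_j))_j$. With $V_{t,j}$ the tie-breaking variable, put
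\[
U_{t,j}=\mu_j([0,X_{t,j}))+V_{t,j}\,\mu_j(\{X_{t,j}\}).
\]
Then $U_{t,j}$ is uniform and $X_t=q(U_t)$ almost surely \cite[Proposition 2.1]{Ru}. The map $(X,V)\mapsto U$ sends $\nu\otimes\Leb$ to $\Leb$, so $U_t$ has a density with values in $[\rho^{-1},\rho]$. The policy uses contexts only through the order of their coordinates after tie-breaking, and almost surely this is the order of the $U_{t,j}$.

We may therefore replace $X_t$, $F_a$ and $g$ by $U_t$, $F_a\circ q$ and $g\circ q$. The functions $F_a\circ q$ are isotonic, and $q^{-1}(R)$ is a rectangle of volume $\nu(R)$. Neither side of the inequality changes. From now on $\nu=\Leb$ in both models, and the marginals are uniform in the isotonic model.

\paragraph{One stage.} Fix a stage $n$. Call the first $n$ rounds \emph{good} if
\begin{itemize}
\item[(a)] $\tau=\phi(\theta)$ for some $\theta\in[-1,2]$;
\item[(b)] $\sigma/6\le\hat\sigma\le6\sigma$;
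\item[(c)] in the isotonic model, the cut points of each coordinate divide $[0,1]$ into intervals with lengths in $[1/(4G),3/G]$.
\end{itemize}
By Lemma~\ref{lem:calib} this fails with probability at most $C\sigma^2/n$. Failure thus contributes at most $n\min\{1,C\sigma^2/n\}\le C\sigma\sqrt n$ to the regret of the stage. We now condition on the first $n$ rounds and assume that they are good. Until the last paragraph of the proof, all expectations are conditional. We also let the last epoch run to its full length, which can only increase the regret.

In the convex model let $H$ be the identity and $\xi=0$. In the isotonic model let $\xi=1/G\le2/\sqrt n$, and let $H$ act on each coordinate as the increasing piecewise linear bijection of $[0,1]$ that sends $l/G$ to the $l$th cut point. By (c), its slopes lie in $[1/4,3]$. Put $f_a=F_a\circ H$ and $f=F_*\circ H$. In both models:
\begin{itemize}
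\item the $f_a$ satisfy the shape constraint, and $\|H^{-1}(X_t)-W_t\|_\infty\le\xi$;
\item the $W_t$ are iid with a density taking values in $[4^{-d}/\rho,\,3^d\rho]$;
\item $g_*=g\circ H-\theta$ is a fit, and $e_*=\|f-\theta-g_*\|_1$ and $h_*=h(g_*)$ satisfy
\begin{equation}\label{eq:comparator}
e_*\le4^d\|F_*-g\|_1,\qquad 1\le h_*\le2^d\sum_{R\in\cP}\sqrt{|R|}.
\end{equation}
\end{itemize}
Write
\[
e_i=\|f-\theta-g_i\|_1,\qquad h_i=h(g_i),\qquad \delta_i=\|f-\theta-\hat f_i\|_1,\qquad \kappa_i=\sigma\sqrt{K/n_i}.
\]
Let $\cH_i$ be generated by the rounds before epoch $i$ and by the list of the cells containing $W_t$, for $t$ in epoch $i$. Then $g_i$, the counts $N_Q$, $s_i$ and $\lambda_i$ are $\cH_i$-measurable. Let $\omega_Q$ and $a_Q$ be given by Theorem~\ref{thm:refine} for $g_i$. We apply \eqref{eq:local} with $x=H^{-1}(X_t)$ and $w'=W_t$.

\begin{lemma}\label{lem:cell}
Let $Q\in\cQ(g_i)$, and let $\Delta_Q$ be the sum of $F_*(X_t)-F_{A_t}(X_t)$ over the rounds of epoch $i$ with $W_t\in Q$. For every $w\in Q$,
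\begin{align}
\E[\Delta_Q\mid\cH_i]&\le C\big(N_Q\,\omega_Q+\sigma\sqrt{KN_Q}\big),\label{eq:cellregret}\\
\E\big[|f(w)-\theta-\hat f_i(w)|\;\big|\;\cH_i\big]&\le C\big(\omega_Q+\sigma\sqrt{K/(N_Q+1)}\big).\label{eq:cellerror}
\end{align}
Here $C$ does not depend on $\eta$ or $\Gamma$.
\end{lemma}

\begin{proof}
Put $N=N_Q$ and $r_0=f(w)-\theta-g_i(w)$, and note that $|r_0|\le5$. Both claims are clear if $N=0$, so let $N\ge1$. We condition on $\cH_i$, and all sums run over the $N$ rounds in question. On these rounds the triples $(X_t,W_t,\varepsilon_t)$ are iid. Moreover $\varepsilon_t$ has its original law and is independent of $(X_t,W_t,A_t)$ and of the earlier rounds.

The guarantee for Tsallis-INF gives
\[
\E\sum_t\big[\phi(F_{a_Q}(X_t))-\phi(F_{A_t}(X_t))\big]\le5\sqrt{KN}.
\]
By \eqref{eq:local} and \eqref{eq:phi}, $\phi(F_*(X_t))-\phi(F_{a_Q}(X_t))\le C\omega_Q/\sigma$. By \eqref{eq:phi} again, $F_*(X_t)-F_{A_t}(X_t)$ is at most $C\sigma[\phi(F_*(X_t))-\phi(F_{A_t}(X_t))]$. These three facts give \eqref{eq:cellregret}.

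For $|r|\le5$ define
\[
\bar S(r)=\frac1N\sum_t\phi\big(F_{A_t}(X_t)-g_i(W_t)-r\big),\qquad S^\circ(r)=\phi\big(f(w)-g_i(w)-r\big).
\]
All these arguments of $\phi$ lie in $[-9,9]$. By \eqref{eq:local} and \eqref{eq:phi},
\[
|\bar S(r)-S^\circ(r)|\le C(\omega_Q+\Delta_Q/N)/\sigma .
\]
Let $M=S_Q-\bar S$. For each $r$, both $M(r)$ and $M'(r)$ are averages of $N$ martingale differences bounded by $1$. Hence
\[
\E\sup_{|r|\le5}|M(r)|\le\E|M(0)|+\int_{-5}^5\E|M'(r)|\,dr\le\frac{11}{\sqrt N}.
\]
Together with \eqref{eq:cellregret}, this shows that $D=\sup_{|r|\le5}|S_Q(r)-S^\circ(r)|$ satisfies $\sigma\,\E D\le C(\omega_Q+\sigma\sqrt{K/N})$.

Finally, $S^\circ(r_0)=\phi(\theta)=\tau$. By \eqref{eq:phi} and the definition of $\hat r_Q$,
\[
\frac c\sigma|\hat r_Q-r_0|\le|S^\circ(\hat r_Q)-\tau|\le D+|S_Q(\hat r_Q)-\tau|\le D+|S_Q(r_0)-\tau|\le2D .
\]
Since $f(w)-\theta-\hat f_i(w)=r_0-\hat r_Q$, this proves \eqref{eq:cellerror}.
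\end{proof}

\paragraph{The contraction.} Integrate \eqref{eq:cellerror} over $w$, and use \eqref{eq:reduce} and (b). This gives a constant $C_1\ge1$, depending on $d$ but not on $\eta$ or $\Gamma$, such that
\[
\E[\delta_i\mid\cH_i]\le C_1\big(\eta e_i+s_i+n^{-1/2}\big).
\]
We now fix
\begin{equation}\label{eq:constants}
\eta=\frac1{16C_1},\qquad\Gamma=16C_1 .
\end{equation}
From here on, constants may depend on these values.

By the choice of $g_{i+1}$ and the triangle inequality,
\[
e_{i+1}+\lambda_ih_{i+1}\le\delta_i+\|\hat f_i-g_*\|_1+\lambda_ih_*+\lambda_i\le2\delta_i+e_*+2\lambda_ih_* .
\]
Since $\hat\sigma\ge4$ and $n_i\le n$, we have $\lambda_i\ge n^{-1/2}$. Therefore
\begin{equation}\label{eq:contract}
\E[e_{i+1}+\lambda_ih_{i+1}\mid\cH_i]\le\tfrac18(e_i+\Gamma s_i)+e_*+C\lambda_ih_* .
\end{equation}
We use this inequality twice, first for the complexity and then for the error.

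Let $\Psi_i=e_i/\lambda_i+h_i$. By \eqref{eq:lambda} and (b),
\[
\Gamma s_i\le\lambda_ih_i,\qquad\lambda_{i+1}\ge\lambda_i/2,\qquad\lambda_i\ge\kappa_i/6 .
\]
In particular $\Psi_{i+1}\le2(e_{i+1}+\lambda_ih_{i+1})/\lambda_i$. Dividing \eqref{eq:contract} by $\lambda_i$ and taking expectations, we get
\[
\E\Psi_{i+1}\le\tfrac14\E\Psi_i+C(e_*/\kappa_i+h_*).
\]
We have $\Psi_0\le C$, because $e_0\le2$, $\lambda_0\ge1$ and $h_0\le\sqrt{d!}$. Since $1/\kappa_i$ increases with $i$, induction gives $\E\Psi_i\le C(e_*/\kappa_i+h_*)$. Hence
\begin{equation}\label{eq:hbound}
\kappa_i\,\E h_i\le C(e_*+\kappa_ih_*).
\end{equation}

Given the rounds before epoch $i$, the count $N_Q$ is binomial with parameters $n_i$ and $p_Q$, where $c|Q|/\rho\le p_Q\le C\rho|Q|$. For such a variable, $\E(N_Q+1)^{-1}\le(n_ip_Q)^{-1}$. By Jensen's inequality and Lemma~\ref{lem:size}, the conditional mean of $s_i$ is at most $C\sqrt\rho\,\kappa_ih_i$. This has two consequences. First, by \eqref{eq:hbound},
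\[
\E s_i\le C\sqrt\rho\,(e_*+\kappa_ih_*).
\]
Second, $\E\lambda_i\le\frac12\E\lambda_{i-1}+C\sqrt\rho\,\kappa_i$. As $\kappa_{i-1}=\sqrt2\,\kappa_i$ and $\sqrt2<2$, it follows that $\E\lambda_i\le C\sqrt\rho\,\kappa_i$.

Insert both bounds in \eqref{eq:contract} and drop the term $\lambda_ih_{i+1}$. This gives $\E e_{i+1}\le\frac18\E e_i+C\sqrt\rho\,(e_*+\kappa_ih_*)$. Since $e_0\le2\le\kappa_0h_*$, induction yields
\begin{equation}\label{eq:ebound}
\E e_i\le C\sqrt\rho\,(e_*+\kappa_ih_*).
\end{equation}

\paragraph{Summation.} Sum \eqref{eq:cellregret} over the cells, and use $p_Q\le C\rho|Q|$, \eqref{eq:reduce} and Lemma~\ref{lem:size}. The expected regret of epoch $i$ is at most
\[
Cn_i\big(\rho\,\E e_i+\rho\,n^{-1/2}+\sqrt\rho\,\kappa_i\,\E h_i\big)\le C\rho^{3/2}\big(n_ie_*+\sigma\sqrt{Kn_i}\,h_*\big),
\]
by \eqref{eq:hbound} and \eqref{eq:ebound}. Now sum over $i\le\log_2n$, apply \eqref{eq:comparator}, and add the contribution of the failure event. The unconditional regret of stage $n$ is at most
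\[
C\rho^{3/2}\Big(n\|F_*-g\|_1+\sigma\sqrt{Kn}\sum_{R\in\cP}\sqrt{|R|}\Big).
\]
Rounds $2,\dots,T$ are covered by the stages with $n<T$, and these $n$ are powers of two. Summing over them, and adding $1$ for the first round, proves the theorem. \qed

\subsubsection{Proof of Lemma~\ref{lem:lower}}

We follow the standard argument for $K$-armed bandits \cite{ACFS}, applied in each cube of a grid. Let $m$ be a positive integer with $m^d\le k$. Partition $[0,1]^d$ into half-open cubes $D_j$ of side $1/m$ and center $z_j$, indexed by $j\in\{0,\dots,m-1\}^d$ and closed along the boundary of $[0,1]^d$. Put
\[
D_j^-=\{x:\|x-z_j\|_\infty\le1/(4m)\},\qquad D_j^+=\{x:\|x-z_j\|_\infty\le1/m\},
\]
\[
\delta=\min\Big\{\frac1{4dm^\beta},\ \frac\gamma2\sqrt{\frac{Km^d}{2^dT}}\Big\}.
\]
For each array $\alpha=(\alpha_j)$ with entries in $\{0,1,\dots,K\}$ we define reward functions. In the isotonic model let
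\[
F_a(x)=\frac{j_1+\dots+j_d}{dm}+\delta\,1\{\alpha_j=a\}\qquad(x\in D_j).
\]
This is isotonic with values in $[0,1]$, because $\delta\le1/(dm)$. In the convex model let
\[
F_a(x)=\frac14+\max_j\big(\ell_j(x)+\delta\,1\{\alpha_j=a\}\big),\qquad \ell_j(x)=\frac{\|x\|_2^2-\|x-z_j\|_2^2}{2d}.
\]
The $\ell_j$ are affine, and $\max_i\ell_i=\ell_j\in[-1/8,1/2]$ on $D_j$. So $F_a$ is convex with values in $[0,1]$. On $D_j^-$ we have $\ell_j-\ell_i\ge1/(4dm^2)\ge\delta$ for all $i\ne j$. Outside $D_j^+$ we have $\max_i\ell_i-\ell_j\ge3/(8dm^2)\ge\delta$.

In both models we therefore have the following.
\begin{itemize}
\item If no entry of $\alpha$ is $0$, then $F_*$ is constant (respectively affine) on each $D_j$.
\item If $\alpha_j\ne0$, every arm other than $\alpha_j$ loses $\delta$ on $D_j^-$.
\item Changing $\alpha_j$ from $0$ to $a$ changes only $F_a$, only on $D_j^+$, and by at most $\delta$.
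\end{itemize}

Fix a policy, an index $j$ and all entries of $\alpha$ other than $\alpha_j$. Let $\P_a$ be the law of the first $T$ rounds when $\alpha_j=a$. Let $N_a$ count the rounds with $X_t\in D_j^+$ and $A_t=a$, so that $\sum_{a=1}^K\E_0N_a\le2^dT/m^d$. The chain rule gives $\mathrm{KL}(\P_0,\P_a)\le\delta^2\E_0N_a/(2\gamma^2)$.

The probability that $A_t=a$, given the past and the event $X_t\in D_j^-$, is a $[0,1]$-valued function of the past that does not depend on $\alpha$. These functions sum to $1$ over $a$. By the inequalities of Pinsker and Jensen,
\[
\frac1K\sum_{a=1}^K\P_a(A_t=a\mid X_t\in D_j^-)\le\frac1K+\frac\delta{2\gamma}\sqrt{\frac{2^dT}{Km^d}}\le\frac34 .
\]
If the entries of $\alpha$ are independent and uniform on $[K]$, the average regret is thus at least $\frac14T\delta\sum_j|D_j^-|=2^{-d-2}T\delta$.

Let $\epsilon=\gamma^2K/T$. If $\epsilon\ge1$, take $m=1$, which gives $\delta\ge c$. Otherwise take $m=\lfloor\min\{k^{1/d},\epsilon^{-1/(d+2\beta)}\}\rfloor$. Then $m^{-\beta}\ge\sqrt{\epsilon m^d}$, and so
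\[
\delta\ge c\sqrt{\epsilon m^d}\ge c\min\big\{\sqrt{\epsilon k},\ \epsilon^{\beta/(d+2\beta)}\big\}.
\]
In both cases $T\delta\ge c\,\mathfrak r(T,k,\gamma)$. \qed

\subsubsection{Proof of Corollary~\ref{cor:rates}}

We have $\psi'(y)=1/(4\cosh^2(y/2))\ge\frac14\exp(-y^2/4)$. So $N(0,\gamma^2)$ noise has $\sigma(\varepsilon)\le4\sqrt{1+\gamma^2/2}$. This is at most $\sigma$ when $\gamma=\sigma/5$ and $\sigma\ge5$. The lower bound now follows from Lemma~\ref{lem:lower}.

The upper bound $T$ is trivial. For $k<\infty$, apply Theorem~\ref{thm:oracle} with $g=F_*$, after splitting each rectangle into $d!$ simplices in the convex model. By the Cauchy--Schwarz inequality, the regret is at most $C\rho^{3/2}\sigma\sqrt{KkT}$.

For the remaining term we may assume that $T\ge\sigma^2K$, and that $\nu=\Leb$ by the reduction above. Theorem~\ref{thm:oracle} and Lemma~\ref{lem:approx} bound the regret by $C\rho^{3/2}(Tm^{-\beta}+\sigma\sqrt{KT}\,m^{d/2})$ for each integer $m\ge2$. Take $m=1+\lfloor(T/(\sigma^2K))^{1/(d+2\beta)}\rfloor$. \qed

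\subsection{Refinement results}

For a piece $R$, let $y\mapsto x(y)$ be the inverse of the coordinate map of Section~\ref{sec:construction}, and let $p(y)$ be its Jacobian. Direct differentiation gives
\[
p(y)=|R|\prod_{j=1}^d\psi'(y_j)\quad\text{for a rectangle},\qquad p(y)=d!\,|R|\prod_{j=0}^db_j(x(y))\quad\text{for a simplex}.
\]

\subsubsection{Proof of Lemma~\ref{lem:size}}

We have $\psi'(y_j)\le\exp(-|y_j|)$ and $b_0b_j\le\min\{b_0/b_j,b_j/b_0\}=\exp(-|y_j|)$. Hence $p(y)\le d!\,|R|\exp(-\|y\|_\infty)$ in both cases. The cell of $R$ indexed by $z\in\mathbb Z^d$ thus has volume at most $C|R|\eta^d\exp(-\eta\|z\|_\infty)$. Since $\sum_z\exp(-\eta\|z\|_\infty/2)\le C\eta^{-d}$, the square roots of these volumes sum to at most $C\eta^{-d/2}\sqrt{|R|}$. Now sum over $R$. \qed

\subsubsection{Proof of Theorem~\ref{thm:refine}}

\noindent\textbf{Isotonic case.} Extend the $f_a$ and $f$ to $\R^d$ by composing with the projection onto the cube. They remain isotonic. Put $f^\pm(x)=f(x\pm\xi\one)$. Each cell $Q$ is a rectangle, with lower corner $\underline q$ and upper corner $\overline q$, say. Define
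\[
\omega_Q=f^+(\overline q)-f^-(\underline q),
\]
and let $a_Q$ maximize $f_a(\underline q-\xi\one)$. For $x$ and $w$ as in the statement, the numbers $f(x)$, $f(w)$ and $f_{a_Q}(x)$ all lie between $f^-(\underline q)$ and $f^+(\overline q)$. Since $g$ is constant on $Q$, this gives \eqref{eq:local}.

Fix a piece $R$, and let $\kappa$ be the value of $\theta+g$ on it. If $x(y)\in Q$, then $x(y-\eta\one)\le\underline q$ and $\overline q\le x(y+\eta\one)$ coordinatewise. Therefore
\begin{align*}
\sum_{Q\subset R}|Q|\,\omega_Q&\le\int_{\R^d}\big[f^+(x(y+\eta\one))-f^-(x(y-\eta\one))\big]p(y)\,dy\\
&=\int_{\R^d}\Big\{\big[f^+(x(y))-\kappa\big]p(y-\eta\one)-\big[f^-(x(y))-\kappa\big]p(y+\eta\one)\Big\}dy .
\end{align*}
The ratios $p(y\pm\eta\one)/p(y)$ lie between $\exp(-d\eta)$ and $\exp(d\eta)$. Writing $f^\pm-\kappa=(f-\kappa)+(f^\pm-f)$ and using $f^-\le f\le f^+$, we obtain
\[
\sum_{Q\subset R}|Q|\,\omega_Q\le2\sinh(d\eta)\int_R|f-\kappa|+\exp(d\eta)\int_R(f^+-f^-).
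\]
The integrals of $f^+$ and $f^-$ over the cube are integrals of $f\in[0,1]$ over two unit cubes that differ by the shift $2\xi\one$. So they differ by at most $2d\xi$. Summing over $R$ proves \eqref{eq:reduce}.

\medskip
\noindent\textbf{Convex case.} Fix a simplex $R$. The function $u=f-\theta-g$ is bounded and convex on its interior. For $z$ in the interior, define a norm on $\R^d$ and its balls by
\[
\|v\|_z=\max_{0\le j\le d}\frac{|b_j(z+v)-b_j(z)|}{b_j(z)},\qquad B_z(r)=\{z+v:\|v\|_z\le r\}.
\]
For $r<1$ the ball $B_z(r)$ lies in the interior of $R$. Let $\bar u(z)$ be the mean of $|u|$ over $B_z(1/2)$. We claim that
\begin{equation}\label{eq:lip}
|u(z+v)-u(z)|\le2^{d+4}\,\|v\|_z\,\bar u(z)\qquad\text{whenever }\|v\|_z\le1/4 .
\end{equation}

To see this, let $x\in B_z(1/4)$. By Jensen's inequality, $u(x)$ is at most the mean of $u$ over the translate of $B_z(1/4)$ centered at $x$. This translate lies in $B_z(1/2)$, so $u(x)\le2^d\bar u(z)$. Next, average the inequality $u(z)\ge2u((z+x')/2)-u(x')$ over $x'\in B_z(1/2)$. This gives $u(z)\ge-(2^{d+1}+1)\bar u(z)$. Thus $u-u(z)\le2^{d+2}\bar u(z)$ on $B_z(1/4)$. Convexity along rays from $z$ now gives the upper bound on $u(z+v)-u(z)$ in \eqref{eq:lip}. The lower bound follows from $u(z+v)-u(z)\ge u(z)-u(z-v)$.

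In each cell $Q\subset R$ choose a point $z=z_Q$ at which $\bar u$ is at most its mean over $Q$. Let $a_Q$ maximize $f_a(z)$, and put
\[
\omega_Q=6\cdot2^{d+4}\,\eta\,\bar u(z).
\]
If $x\in Q$, then each ratio $b_j(x)/b_j(z)$ lies between $\exp(-2\eta)$ and $\exp(2\eta)$. So $\|x-z\|_z\le3\eta\le1/4$. By \eqref{eq:lip}, both $u(x)$ and $u(2z-x)$ are within $\omega_Q/2$ of $u(z)$. This proves the second inequality in \eqref{eq:local}. For the first, convexity of $f_{a_Q}$ gives
\[
f_{a_Q}(x)\ge2f_{a_Q}(z)-f_{a_Q}(2z-x)\ge2f(z)-f(2z-x).
\]
Since $g$ is affine on the interior of $R$, it follows that $f(x)-f_{a_Q}(x)\le u(x)+u(2z-x)-2u(z)\le\omega_Q$.

It remains to sum. By the choice of $z_Q$ and Fubini's theorem,
\[
\sum_{Q\subset R}|Q|\,\bar u(z_Q)\le\int_R\bar u(z)\,dz=\int_R|u(x)|\int_R\frac{1\{x\in B_z(1/2)\}}{|B_z(1/2)|}\,dz\,dx .
\]
If $x\in B_z(1/2)$, then $1/2\le b_j(x)/b_j(z)\le3/2$ for all $j$. Hence $\|\cdot\|_x\le2\|\cdot\|_z$ and $\|\cdot\|_z\le\frac32\|\cdot\|_x$. Consequently $z\in B_x(1)$ and $|B_z(1/2)|\ge|B_x(1/3)|$, so the inner integral is at most $3^d$. Summing over $R$ proves \eqref{eq:reduce}. \qed

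\section{Some auxiliary results}
\label{sec:aux}

\begin{lemma}\label{lem:calib}
In the setting of the proof of Theorem~\ref{thm:oracle}, conditions (a), (b) and (c) hold with probability at least $1-C\sigma^2/n$.
\end{lemma}

\begin{proof}
Since $\varepsilon_t\le Y_t\le1+\varepsilon_t$, the number $\tau$ lies between the averages of $\psi(\varepsilon_t)$ and of $\psi(1+\varepsilon_t)$. These have means $\phi(0)$ and $\phi(1)$, and variances at most $1/n$. By \eqref{eq:phi}, both $\phi(0)-\phi(-1)$ and $\phi(2)-\phi(1)$ are at least $c/\sigma$. By Chebyshev's inequality, $\tau\in[\phi(-1),\phi(2)]$ except with probability $C\sigma^2/n$. This gives (a).

Similarly, the average of $\psi'(\varepsilon_t)$ lies in $[1/(2\sigma),2/\sigma]$ except with probability $C\sigma^2/n$. The ratio $\psi'(Y_t)/\psi'(\varepsilon_t)$ lies in $[1/3,3]$. This gives (b).

For (c) we may assume $n\ge25$, so that $n/G\ge5$. Divide each axis into $4G$ equal bins. By Chernoff's bound, except with probability $CG\exp(-c\sqrt n)\le C/n$, every bin contains between $n/(8G)$ and $3n/(8G)$ of the $n$ uniform sample values. Each of the $G$ half-open intervals formed by the cut points contains between $n/G-1$ and $n/G+1$ sample values. An interval shorter than $1/(4G)$ meets at most two bins, so it contains at most $3n/(4G)<n/G-1$ values. An interval longer than $3/G$ contains at least eleven bins, so it contains at least $11n/(8G)>n/G+1$ values. Both cases are therefore excluded.
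\end{proof}

The approximation rates in the next lemma are classical. We include a proof because we need a bound on $h$ and have no Lipschitz condition.

\begin{lemma}\label{lem:approx}
Let $f:[0,1]^d\to[0,1]$ be isotonic ($\beta=1$) or convex ($\beta=2$), and let $m\ge2$ be an integer. There is a fit $g$ of the corresponding model, with values in $[-1,1]$, such that $\|f-g\|_1\le Cm^{-\beta}$ and $h(g)\le Cm^{d/2}$.
\end{lemma}

\begin{proof}
In the isotonic case use $m^d$ equal cubes, and let $g$ be the value of $f$ at the lower corner. Extend $f$ to $\R^d$ as before. Then $0\le f(x)-g(x)\le f(x)-f(x-\one/m)$, and the right side has integral at most $d/m$.

In the convex case let $J$ be the least integer with $2^{-J}\le m^{-2}$. Cut each axis at the points $2^{-j}$ and $1-2^{-j}$, $1\le j\le J$. The resulting rectangles $B$ satisfy $\sum_B\sqrt{|B|}\le C$. Those that touch the boundary have total volume at most $2d/m^2$, and we put $g=0$ on them.

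For any other $B$, the concentric rectangle three times as large lies in the cube. Rescale so that $B=[0,1]^d$. Then $f$ is convex on $[-1,2]^d$ with values in $[0,1]$, so it is $2$-Lipschitz for $\|\cdot\|_\infty$ on $[-1/2,3/2]^d$. For $z\in B$ and $\|v\|_\infty\le1/m$, put
\[
\Lambda_v(z)=f(z+v)+f(z-v)-2f(z)\ge0 .
\]
We have $\Lambda_v(z)=D_v(z)-D_v(z-v)$, where $D_v(z)=f(z+v)-f(z)$ is bounded by $2/m$ on $B\cup(B-v)$. The symmetric difference of $B$ and $B-v$ has volume at most $2d/m$. Hence $\int_B\Lambda_v(z)\,dz\le4d/m^2$.

A supporting affine function $\ell_z$ of $f$ at $z$ satisfies $2f(z)-f(z-v)\le\ell_z(z+v)\le f(z+v)$. So $|\ell_z(z+v)|\le1$ and $0\le f(z+v)-\ell_z(z+v)\le\Lambda_v(z)$. Split $B$ into $m^d$ equal cubes. On each of them let $g=\ell_z$, where $z$ is a point of that cube at which $\int_{\|v\|_\infty\le1/m}\Lambda_v(z)\,dv$ is at most its mean over the cube. Then
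\[
\int_B|f-g|\le m^d\int_{\|v\|_\infty\le1/m}\int_B\Lambda_v(z)\,dz\,dv\le\frac{2^{d+2}d}{m^2}.
\]
Undo the rescaling, sum over $B$, and split each rectangle into $d!$ simplices. The error is at most $Cm^{-2}$, and $h(g)\le\sqrt{d!\,m^d}\,\sum_B\sqrt{|B|}\le Cm^{d/2}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ACFS} P.~Auer, N.~Cesa-Bianchi, Y.~Freund and R.~E. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.}, 32:48--77, 2002.

\bibitem{BDD} P.~Binev, W.~Dahmen and R.~DeVore. Adaptive finite element methods with convergence rates. \emph{Numer. Math.}, 97:219--268, 2004.

\bibitem{B87} L.~Birg\'e. On the risk of histograms for estimating decreasing densities. \emph{Ann. Statist.}, 15:1013--1022, 1987.

\bibitem{B89} L.~Birg\'e. The Grenander estimator: a nonasymptotic approach. \emph{Ann. Statist.}, 17:1532--1549, 1989.

\bibitem{CGS} S.~Chatterjee, A.~Guntuboyina and B.~Sen. On risk bounds in isotonic and other shape restricted regression problems. \emph{Ann. Statist.}, 43:1774--1800, 2015.

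\bibitem{CS} S.~Chatterjee and S.~Sen. Regret minimization in isotonic, heavy-tailed contextual bandits via adaptive confidence bands. arXiv:2110.10245, 2021.

\bibitem{CDD} A.~Cohen, W.~Dahmen and R.~DeVore. Adaptive wavelet methods for elliptic operator equations: convergence rates. \emph{Math. Comp.}, 70:27--75, 2001.

\bibitem{DMS} A.~Datta, S.~Mukherjee and B.~Sen. Optimal confidence bands for shape-restricted regression in multidimensions. arXiv:2401.12753, 2024.

\bibitem{DDBG} D.~Dey, V.~Danait, S.~Bhore and A.~Ghosh. Optimal and dimension free regret for multi-index bandits. arXiv:2612.34438, 2026.

\bibitem{DL} L.~D\"umbgen and L.~L\"uthi. Honest confidence bands for isotonic quantile curves. arXiv:2206.13069, 2022.

\bibitem{FR} D.~J. Foster and A.~Rakhlin. Beyond UCB: optimal and efficient contextual bandits with regression oracles. In \emph{ICML}, 2020.

\bibitem{GHZ} C.~Gao, F.~Han and C.-H. Zhang. On estimation of isotonic piecewise constant signals. \emph{Ann. Statist.}, 48:629--654, 2020.

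\bibitem{GW} F.~Gao and J.~A. Wellner. Entropy of convex functions on $\R^d$. \emph{Constr. Approx.}, 46:565--592, 2017.

\bibitem{GS} A.~Guntuboyina and B.~Sen. Global risk bounds and adaptation in univariate convex regression. \emph{Probab. Theory Related Fields}, 163:379--411, 2015.

\bibitem{GMW} Y.~Gur, A.~Momeni and S.~Wager. Smoothness-adaptive contextual bandits. arXiv:1910.09714, 2019.

\bibitem{HWCS} Q.~Han, T.~Wang, S.~Chatterjee and R.~J. Samworth. Isotonic regression in general dimensions. \emph{Ann. Statist.}, 47:2440--2471, 2019.

\bibitem{H} P.~J. Huber. Robust estimation of a location parameter. \emph{Ann. Math. Statist.}, 35:73--101, 1964.

\bibitem{KGGS} G.~Kur, F.~Gao, A.~Guntuboyina and B.~Sen. Convex regression in multidimensions: suboptimality of least squares estimators. arXiv:2006.02044, 2020.

\bibitem{PR} V.~Perchet and P.~Rigollet. The multi-armed bandit problem with covariates. \emph{Ann. Statist.}, 41:693--721, 2013.

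\bibitem{RZ} P.~Rigollet and A.~Zeevi. Nonparametric bandits with covariates. In \emph{COLT}, 2010.

\bibitem{Ru} L.~R\"uschendorf. On the distributional transform, Sklar's theorem, and the empirical copula process. \emph{J. Statist. Plann. Inference}, 139:3921--3927, 2009.

\bibitem{SX} D.~Simchi-Levi and Y.~Xu. Bypassing the monster: a faster and simpler optimal algorithm for contextual bandits under realizability. \emph{Math. Oper. Res.}, 47:1904--1931, 2022.

\bibitem{ZHYW} H.~Zhong, J.~Huang, L.~F. Yang and L.~Wang. Breaking the moments condition barrier: no-regret algorithm for bandits with super heavy-tailed payoffs. arXiv:2110.13876, 2021.

\bibitem{ZS} J.~Zimmert and Y.~Seldin. Tsallis-INF: an optimal algorithm for stochastic and adversarial bandits. \emph{J. Mach. Learn. Res.}, 22(28):1--49, 2021.

\end{thebibliography}

\end{document}
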